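# Cutting restricted Birkhoff polytopes into unimodular simplices, and a counterexample to the Haase–McAllister conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexandersson, Hopkins and Zaimi proved that restricted Birkhoff polytopes have polynomial Ehrhart functions, although their vertices need not be integral. We prove that each of these polytopes can be cut into finitely many rational pieces and reassembled, by affine unimodular maps, into half-open unimodular simplices. The same holds for their analogues on arbitrary Young diagrams and for all Gelfand–Tsetlin polytopes. Haase and McAllister conjectured that every rational polytope with polynomial Ehrhart function can be reassembled into lattice simplices. We disprove this with an explicit triangle, so the property we establish is strictly stronger than period collapse.

## 1. Introduction

For a rational polytope $P$, let $L_P(t)$ be the number of lattice points in $tP$. The *restricted Birkhoff polytope* $\mathcal B_n^k$ consists of the doubly stochastic $n\times n$ matrices whose entries sum to at most $k$ along every chain of the poset $[n]\times[n]$.

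A *figure* is a finite union of relatively open rational simplices. Let $G=\mathrm{GL}_d(\mathbb Z)\ltimes\mathbb Z^d$. Figures $X,Y\subset\mathbb R^d$ are *equidecomposable*, written $X\sim Y$, if $X=\bigsqcup X_i$ and $Y=\bigsqcup\gamma_iX_i$ for finitely many figures $X_i$ and maps $\gamma_i\in G$. This implies $L_X=L_Y$. We write $X+Y$ for a disjoint union of integer translates of $X$ and $Y$.

### Previous results

Alexandersson, Hopkins and Zaimi [AHZ, Theorem 1.3 and Remark 4.2] proved that $L_{\mathcal B_n^k}$ is a polynomial, and extended this to arbitrary integer row and column sums. They used piecewise-linear RSK to pass to a Gelfand–Tsetlin (GT) polytope. Clarke, Higashitani and Zaffalon [CHZ] factored this map into combinatorial mutations, for all Young diagrams. The polytopes these maps produce are again non-integral in general.

For GT polytopes, the numerator of the Ehrhart series has nonnegative coefficients. This follows from work of Howard and McAllister [HoM]; see [GPS, Lemma 1.3]. Polynomiality is also known for flagged GT polytopes [AK].

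Haase and McAllister proposed a geometric explanation for all such period collapse. It is recorded as open in [AHZ].

**Conjecture** [HM, Conjecture 3.2]. *A rational polytope with polynomial Ehrhart function can be partitioned into finitely many relatively open simplices that can be rearranged, by elements of $G$, into a disjoint union of relatively open lattice simplices.*

On a related question, Turner and Wu [TW] found rational triangles with equal Ehrhart quasi-polynomials that are not equidecomposable with rational pieces. Liu, Tang and Tao [LTT] recently proved that *lattice* polytopes with equal Ehrhart polynomials are equidecomposable. Their theorem does not apply to non-integral polytopes.

### New results

A *GT pattern* is a real array $g=(g^m_i)_{1\le i\le m\le N}$ with $g^{m+1}_i\ge g^m_i\ge g^{m+1}_{i+1}$. Put $S_m=\sum_i g^m_i$, $S_0=0$, and $\operatorname{wt}(g)=(S_m-S_{m-1})_{m=1}^N$.

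A *marking* consists of integers $0\le f_m\le m$ with $f_N=N$, together with integers $c^m_i$ for $i\le f_m$. Its *marked polytope* $O$ is the set of GT patterns with $g^m_i=c^m_i$ for all $i\le f_m$. Thus the top row and an initial segment of every other row are prescribed.

**Theorem A.** *Let $P$ be a nonempty polytope of one of the following kinds.*

1. *The nonnegative real fillings of a Young diagram with prescribed integer row and column sums and with all chain sums at most a given integer $k$. This includes every $\mathcal B_n^k$.*
2. *$O\cap\operatorname{wt}^{-1}(\mu)$, where $O$ is a marked polytope and $\mu\in\mathbb Z^N$. This includes every GT polytope $\mathcal{GT}_{\lambda,\mu}$.*

*Then $P$ contains a lattice point. Identify its affine hull, together with the lattice points in it, with $(\mathbb R^d,\mathbb Z^d)$. There are nonnegative integers $h_0=1,h_1,\dots,h_d$ such that $P$ is equidecomposable with the disjoint union, over $0\le i\le d$, of $h_i$ copies of*
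$$\Delta^{(i)}=\{x\in\mathbb R_{\ge0}^d:\ x_1+\dots+x_d\le1,\ \ x_1,\dots,x_i>0\}.$$
*Moreover, after the same identification, $P$ is equidecomposable with every lattice polytope and every polytope of kind 1 or 2 that has the same Ehrhart function.*

Counting lattice points gives $L_P(t)=\sum_i h_i\binom{t+d-i}{d}$, which recovers the main theorem of [AHZ]. Lattice automorphisms of the affine hull extend to the ambient lattice, so Theorem A proves the Haase–McAllister conjecture for all these polytopes.

For example, the non-integral polytope $\mathcal B_3^2$ has Ehrhart series $(1+z^2)/(1-z)^5$. It is therefore equidecomposable with $\Delta^{(0)}+\Delta^{(2)}\subset\mathbb R^4$, and with the lattice simplex $\operatorname{conv}(0,e_1,e_2,e_1+e_2+2e_3,e_4)$.

Polynomiality alone does not imply that such a dissection exists.

**Theorem B.** *The triangle*
$$T=\operatorname{conv}\{(0,-\tfrac1{11}),\ (30,-9),\ (-36,22)\}$$
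*has $L_T(t)=171t^2+t+1$, but it cannot be rearranged into a disjoint union of relatively open lattice simplices, even if irrational pieces are allowed. Hence the Haase–McAllister conjecture is false.*

The proof of Theorem A has three steps: a *signed* dissection into lattice polytopes (§3), nonnegativity of the $h_i$ (§4), and a cancellation theorem that removes the signs (§5). These are combined in §6. Theorem B is proved independently in §7.

## 2. Preliminaries

Figures are closed under finite unions, intersections, differences and closures. Let $\mathcal K_d$ be the Grothendieck group of the monoid of $\sim$-classes of figures in $\mathbb R^d$. Thus $[X]=[Y]$ in $\mathcal K_d$ if and only if $X+C\sim Y+C$ for some figure $C\subset\mathbb R^d$. Call $X$ *virtually integral* if $[X]$ lies in the subgroup generated by lattice polytopes.

A *lattice isomorphism* between rational affine subspaces is an affine bijection that restricts to a bijection on lattice points. Through lattice isomorphisms, the notions above make sense in any rational affine subspace that contains a lattice point.

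**Lemma 2.1.** *Virtually integral figures with the same Ehrhart function have the same class in $\mathcal K_d$.*

*Proof.* The Betke–Kneser theorem [BK] says that a $G$-invariant valuation on lattice polytopes, with values in any abelian group, is determined by its values on the simplices $\operatorname{conv}(0,e_1,\dots,e_j)$, $0\le j\le d$. Apply it to $P\mapsto[P]$, taken modulo the classes of these simplices. It shows that every virtually integral class is an integer combination of those classes. Their Ehrhart polynomials are linearly independent, so the Ehrhart function determines the coefficients. ∎

A map on a rational polytope is *integral PL* if the polytope is a finite union of rational polytopes on each of which the map is affine with integer coefficients.

**Lemma 2.2.** *Let $\phi:P\to P'$ be a bijection of rational polytopes such that $\phi$ and $\phi^{-1}$ are integral PL. Then $P$ is a finite union of rational polytopes of dimension $\dim P$, on each of which $\phi$ agrees with a lattice isomorphism $\operatorname{aff}P\to\operatorname{aff}P'$.*

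*Proof.* The polytopes have equal dimension, and the full-dimensional pieces cover $P$. On such a piece, $\phi$ agrees with an integer affine map $\phi_0$, which must map $\operatorname{aff}P$ bijectively onto $\operatorname{aff}P'$. On some relatively open subset of the image of the piece, $\phi^{-1}$ agrees with an integer affine map. That map is inverse to $\phi_0$ on the whole affine hull. ∎

Making the pieces disjoint gives an equidecomposition of $P$ with $P'$.

**Reduction to kind 2.** Let $P$ be of kind 1, on a diagram $\theta=(\theta_1\ge\dots\ge\theta_a>0)$. Pak's piecewise-linear RSK maps $P$ bijectively onto the polytope of fillings $y$ of $\theta$ that weakly increase along rows and columns, have entries in $[0,k]$, and have prescribed integer diagonal sums. Both this map and its inverse are built from sums, differences, maxima and minima of coordinates. See [Pa] and [CHZ, §3 and Lemma 4.1], or [AHZ, §§3–4] for squares. So Lemma 2.2 applies.

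Put $N=a+\theta_1$ and
$$g^m_i=\begin{cases}y_{a+1-i,\;m-i+1}& i\le a,\ m<i+\theta_{a+1-i},\\ k& i\le a,\ m\ge i+\theta_{a+1-i},\\ 0&i>a.\end{cases}$$
Mark the top row $(k^a,0^{\theta_1})$ and the entries in the second case. The latter form an initial segment of each row, because $i+\theta_{a+1-i}$ increases with $i$. The zeros are forced by the top row, and the diagonals of $y$ lie in the rows of $g$. This identifies the image of $P$ with a polytope of kind 2. It therefore suffices to treat kind 2.

## 3. A signed dissection

The argument below is a piecewise-linear form of the Demazure recursion, in the spirit of the twisted cubes of [GK]. It uses the piecewise-linear Bender–Knuth moves of [KB]. Every auxiliary figure stays in an affine space of the original dimension, which is needed for the cancellation in §5.

A *root* is a vector $e_a-e_b\in\mathbb Z^N$ with $a\ne b$. For a nonempty marked polytope $O$ and $\xi\in\mathbb R^N$, let $O^\xi$ be the face on which $\langle\xi,\operatorname{wt}(g)\rangle$ is minimal.

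**Proposition 3.1.** *Let $F=O^\xi$ and $\mu\in\mathbb Z^N$. Let $\alpha_1,\dots,\alpha_r$ be roots on which some linear form is positive, with $r\ge0$ and repetitions allowed. Let each $I_j$ be $[0,\infty)$ or $(0,\infty)$. Put*
$$A=\Big\{(g,u)\in\operatorname{aff}F\times\mathbb R^r:\ \operatorname{wt}(g)+\sum_ju_j\alpha_j=\mu\Big\},\qquad X=A\cap\Big(F\times\prod_j I_j\Big).$$
*If $A$ contains a lattice point, then $X$ is virtually integral in $A$.*

*Proof.* The hypothesis on the roots makes $X$ bounded, so $X$ is a figure. We induct on the number of unmarked entries, allowing all other data to vary.

If every entry is marked, then $F$ is a lattice point. A matrix whose columns are roots is totally unimodular. So $X$ is a lattice polytope with some faces removed, and inclusion–exclusion over these faces proves the claim.

Otherwise choose an unmarked position $(m,i)$ with $i$ minimal and then $m$ maximal. Then $m<N$, the entry $g^{m+1}_i$ is marked, and so is every entry with subscript less than $i$. For $i\le j\le m$ put
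$$a_j=\max(g^{m+1}_{j+1},g^{m-1}_j),\qquad b_j=\min(g^{m+1}_j,g^{m-1}_{j-1}),$$
omitting entries that do not exist. Given the other rows, the only constraints on $g^m_i,\dots,g^m_m$ are $a_j\le g^m_j\le b_j$. The bound $\kappa=b_i$ is an integer constant on $O$.

Let $O'=\{g\in O:g^m_i=\kappa\}$. This is a nonempty marked polytope with one fewer unmarked entry.

*Step 1: a reflection.* Let $\tau$ replace $g^m_j$ by $a_j+b_j-g^m_j$ for all $i\le j\le m$. It is an integral PL involution of $O$. We have $a_j+b_{j+1}=g^{m+1}_{j+1}+g^{m-1}_j$ for $j<m$, and $a_m=g^{m+1}_{m+1}$. Therefore
$$\sum_{j=i}^m(a_j+b_j)=\kappa+\sum_{j>i}g^{m+1}_j+\sum_{j\ge i}g^{m-1}_j .$$
The entries missing from these row sums are marked. Hence $S_m(\tau g)=S_{m+1}(g)+S_{m-1}(g)-S_m(g)+\nu$ for an integer constant $\nu$. Let $\alpha=e_m-e_{m+1}$, and let $s$ exchange coordinates $m$ and $m+1$. Then
$$\operatorname{wt}(\tau g)=s\operatorname{wt}(g)+\nu\alpha. \tag{1}$$

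In particular $\tau(O^\xi)=O^{s\xi}$, and $\tau\times\mathrm{id}$ maps $X$ onto the figure defined by the data $(O^{s\xi};\,s\alpha_1,\dots,s\alpha_r;\,s\mu+\nu\alpha)$. Apply Lemma 2.2 to $\tau|_F$. On each full-dimensional piece, identity (1) extends to $\operatorname{aff}F$. So each of the resulting lattice isomorphisms carries $A$ onto the affine space of the new data, and the two figures are equidecomposable. We may therefore assume $\langle\xi,\alpha\rangle\le0$.

*Step 2: splitting an interval.* Let $e$ be the unit vector at position $(m,i)$, so that $\operatorname{wt}(e)=\alpha$. If $F\subset O'$, then $F=(O')^\xi$ and induction applies. This is always the case when $\langle\xi,\alpha\rangle<0$, since $g^m_i$ can be raised to $\kappa$.

So assume $\langle\xi,\alpha\rangle=0$ and $F\not\subset O'$. Put $F'=F\cap O'=(O')^\xi$ and $\ell=\kappa-a_i$. Then
$$F=\{g+xe:\ g\in F',\ -\ell(g)\le x\le0\},$$
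and $(g,x)\mapsto g+xe$ is a lattice isomorphism $\operatorname{aff}F'\times\mathbb R\to\operatorname{aff}F$.

Choose $\varepsilon=\pm1$ so that some linear form is positive on $\varepsilon\alpha,\alpha_1,\dots,\alpha_r$. Write
$$[-\ell,0]=\begin{cases}[-\ell,\infty)\setminus(0,\infty)&\text{if }\varepsilon=1,\\ (-\infty,0]\setminus(-\infty,-\ell)&\text{if }\varepsilon=-1.\end{cases}$$
This expresses $X$ as the difference, in one order or the other, of two nested sets
$$Y=\{(g+\varepsilon u_0e,\,u)\in A:\ g\in F',\ u_0\in I_0,\ u\in\textstyle\prod_j I_j\},$$
$$Z=\{(g+(\varepsilon u_0-\ell(g))e,\,u)\in A:\ g\in F',\ u_0\in I_0',\ u\in\textstyle\prod_j I_j\},$$
where $\{I_0,I_0'\}=\{[0,\infty),(0,\infty)\}$. Both sets are bounded, by the choice of $\varepsilon$.

In the coordinates $(g,u_0,u)$, the set $Y$ is the figure for the data $(F';\,\varepsilon\alpha,\alpha_1,\dots,\alpha_r;\,\mu)$. It is virtually integral by induction.

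To treat $Z$, put $\sigma(g)=\tau(g-\ell(g)e)$ for $g\in F'$. Since $s\xi=\xi$, we have $\tau F=F$. The map $\sigma$ keeps $g^m_i=\kappa$ and reflects the entries $g^m_j$ with $j>i$. It is thus an integral PL involution of $F'$. By (1), the map
$$(g+(\varepsilon u_0-\ell(g))e,\,u)\longmapsto(\sigma g,u_0,u) \tag{2}$$
is a bijection from $Z$ onto the figure for the data $(F';\,\varepsilon s\alpha,s\alpha_1,\dots,s\alpha_r;\,s\mu+\nu\alpha)$.

By Lemma 2.2, $F'$ is covered by finitely many full-dimensional rational polytopes on each of which $\ell$ is integer affine and $\sigma$ agrees with a lattice automorphism of $\operatorname{aff}F'$. Over each of them, (2) extends to a lattice isomorphism $\operatorname{aff}F\times\mathbb R^r\to\operatorname{aff}F'\times\mathbb R^{r+1}$. As in Step 1, this extension carries $A$ onto the affine space of the new data. So $Z$ is virtually integral by induction. Finally, $[X]=\pm([Z]-[Y])$. ∎

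**Corollary 3.2.** *If $P=O\cap\operatorname{wt}^{-1}(\mu)$ contains a lattice point, then $P$ is virtually integral in $\operatorname{aff}P$.*

*Proof.* Choose $\xi$ so that $\mu$ lies in the relative interior of the face $\operatorname{wt}(O^\xi)$ of $\operatorname{wt}(O)$. Then $P\subset O^\xi$, and $P$ meets the relative interior of $O^\xi$. Hence $\operatorname{aff}P=\operatorname{aff}(O^\xi)\cap\operatorname{wt}^{-1}(\mu)$. Apply Proposition 3.1 with $r=0$. ∎

## 4. Nonnegativity

When only the top row is marked, the next statement is known [HoM, GPS]. We follow their strategy of finding a Cohen–Macaulay ring with a system of parameters in degree one.

**Proposition 4.1.** *Let $P=O\cap\operatorname{wt}^{-1}(\mu)$ be nonempty of dimension $d$. Then*
$$\sum_{t\ge0}L_P(t)z^t=\frac{h_0+h_1z+\dots+h_dz^d}{(1-z)^{d+1}}$$
*with $h_0=1$ and all $h_i$ nonnegative integers. In particular, $P$ has at least $d+1$ lattice points.*

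*Proof.* After adding an integer to all entries, we may assume that the top row $\lambda$ is positive.

Let $(z_{ij})$ be an $N\times N$ matrix of variables. For nonempty $K\subset[N]$, let $p_K$ be its minor on rows $1,\dots,|K|$ and columns $K$, and put $K_m=|K\cap[m]|$. A nonnegative integer pattern $g$ has *columns* $K(g,h)$, for $1\le h\le g^N_1$, defined by $K(g,h)_m=\#\{i:g^m_i\ge h\}$. These are the columns of the associated tableau.

The standard basis theorem [MS, Chapter 14] says that the products $p_g=\prod_hp_{K(g,h)}$ form a basis of the Plücker algebra $\mathcal A=\mathbb C[p_K]$. Fix a term order in which each minor has its diagonal term as leading term. The leading monomial of $p_g$ is then $\prod z_{ij}^{g^j_i-g^{j-1}_i}$, where nonexistent entries are $0$. Its exponent vector is an injective linear function of $g$.

*The ring.* Let $\deg_{f,m}$ be the degree in the variables $z_{ij}$ with $i\le f$ and $j\le m$. Every term of $p_K$ has $\deg_{f,m}\le\min(f,K_m)$, with equality for the diagonal term. Let $q_K$ be the part of $p_K$ of highest degree for the grading
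$$\omega=\sum_m\sum_{f=1}^{f_m}\deg_{f,m}.$$
Then $q_K$ contains the diagonal term. It is homogeneous for each $\deg_{f,m}$ with $f\le f_m$, and also in the variables of each matrix column.

The products $q_g=\prod_hq_{K(g,h)}$ have distinct leading monomials, so they are linearly independent. The algebra $\mathcal A'=\mathbb C[q_K]$ lies in the span of the $\omega$-initial forms of $\mathcal A$, and that span has the same Hilbert function as $\mathcal A$. Hence the $q_g$ form a basis of $\mathcal A'$.

We have $\deg_{f,m}q_g=g^m_1+\dots+g^m_f$ for $f\le f_m$, and the column degrees of $q_g$ are $\operatorname{wt}(g)$. So $\mathcal A'$ is multigraded by the marked entries and the weight. Let $R_t$ be its component of multidegree $t(c,\mu)$, and let $R=\bigoplus_{t\ge0}R_t$. The $q_g$ with $g$ a lattice point of $tP$ form a basis of $R_t$.

The initial algebra of $R$ is the semigroup ring of the lattice points in the cone over $P$. This is a normal affine semigroup ring, so it is Cohen–Macaulay [Ho]. A graded algebra whose initial algebra is finitely generated and Cohen–Macaulay has the same two properties [CHV, §2]. Thus $R$ is Cohen–Macaulay of dimension $d+1$.

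*Parameters in degree one.* Let $x:R\to\mathbb C$ be an algebra homomorphism that is nonzero on $R_t$ for some $t\ge1$. We claim that $x$ is nonzero on $R_1$.

The multigrading makes $R$ a direct summand of $\mathcal A'$ as an $R$-module. So $\ker x$ generates a proper ideal of $\mathcal A'$, and $x$ extends to $\mathcal A'$. Choose a lattice point $g\in tP$ with $x(q_g)\ne0$. For $1\le h\le\lambda_1$ put
$$\mathcal C_h=\{K:\ \min(K_m,f_m)=\#\{i\le f_m:c^m_i\ge h\}\text{ for all }m\},$$
$$\mathcal M_h=\{K\in\mathcal C_h:x(q_K)\ne0\}.$$
Columns $t(h-1)+1,\dots,th$ of $g$ belong to $\mathcal M_h$. All members of $\mathcal C_h$ have the same size, because $f_N=N$.

For $K,K'\in\mathcal M_h$ and $a\in K\setminus K'$, consider the Plücker relation
$$p_Kp_{K'}=\sum_{b\in K'\setminus K}\pm p_Jp_{J'},\qquad J=K-a+b,\quad J'=K'-b+a.$$
We have $J_m+J'_m=K_m+K'_m$. For each $m$, either $K_m=K'_m<f_m$, or both are at least $f_m$. It follows that
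$$\min(f,J_m)+\min(f,J'_m)\le\min(f,K_m)+\min(f,K'_m)\qquad(f\le f_m).$$
If equality always holds, then taking $f=\min(K_m,f_m)$ shows that $J,J'\in\mathcal C_h$. So the part of the relation of highest $\omega$-degree writes $q_Kq_{K'}$ as a signed sum of products $q_Jq_{J'}$ with $J,J'\in\mathcal C_h$. Applying $x$, we find $b$ with $K-a+b\in\mathcal M_h$. Hence $\mathcal M_h$ is the set of bases of a matroid.

The indicator vectors of the columns of $g$ sum to $t\mu$. So $\mu$ lies in the Minkowski sum of the base polytopes of these matroids. An integer point in a Minkowski sum of matroid base polytopes is a sum of indicator vectors of bases, one from each matroid [Sc, Corollary 46.2c]. Choose such bases $K^{(h)}\in\mathcal M_h$ for $\mu$. Then $\prod_hq_{K^{(h)}}$ lies in $R_1$, and $x$ does not vanish on it. This proves the claim.

By the Nullstellensatz, $R/(R_1)$ is finite-dimensional. So $d+1$ general elements of $R_1$ form a system of parameters, and hence a regular sequence. The numerator in the proposition is the Hilbert series of the quotient by this sequence, so its coefficients are nonnegative. Its degree is at most $d$, because $L_P$ agrees with a quasi-polynomial for all $t\ge0$. ∎

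## 5. Cancellation

In this section $d\ge2$. The *denominator* of $p\in\mathbb Q^d$ is the least $q\ge1$ with $qp\in\mathbb Z^d$. Call a figure *full* if the closure of its interior contains a point of every denominator.

**Proposition 5.1.** *If $P$ and $Q$ are full figures and $[P]=[Q]$ in $\mathcal K_d$, then $P\sim Q$.*

For lattice polytopes this is [LTT, Theorem 2.2]. We need a non-integral $P$ and a non-convex $Q$, so we give a complete proof. Like theirs, it combines shears with an exchange argument of the kind introduced by Zylev.

Write $X\approx Y$ if $X$ and $Y$ become equidecomposable after finitely many rational points are deleted from each. Write $X\lesssim Y$ if $X\approx Y'$ for some figure $Y'\subset Y$. Both relations are transitive and compatible with $+$.

The group $G$ is transitive on the points of denominator $q$. Indeed, a linear map takes such a point to $(a,0,\dots,0)/q$ with $\gcd(a,q)=1$. A translation takes this to $(a,q,0,\dots,0)/q$, and another linear map takes that to $e_1/q$.

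**Lemma 5.2.** *For every $n\ge1$, a full figure $E$ contains $n$ disjoint full figures of arbitrarily small total volume.*

*Proof.* An interval of length $\delta$ contains $\delta\varphi(q)+O(2^{\omega(q)})$ reduced fractions with denominator $q$, where $\varphi$ is Euler's function and $\omega(q)$ counts prime divisors. Hence every open box contains points of all sufficiently large denominators.

Choose small disjoint open boxes $U_1,\dots,U_n\subset E$, and choose $q_0$ so that each contains points of every denominator $q>q_0$. For each $q\le q_0$, choose a point $p_q$ of denominator $q$ in the closure of the interior of $E$. Each $U_j$ contains a compact set $Z_j$ that misses all the $p_q$ and has points of every denominator $q>q_0$: take a smaller closed box together with finitely many points.

Choose small disjoint closed boxes $V_q$, centred at the $p_q$ and missing all the $Z_j$. Near $p_q$, the figure $E$ contains an open cone with apex $p_q$. Since $d\ge2$, this cone contains $n$ disjoint open rational cones $C_{q,j}$ with the same apex. For small enough $V_q$, the figures
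$$\Big(U_j\setminus\bigcup_qV_q\Big)\cup\bigcup_q(C_{q,j}\cap V_q),\qquad 1\le j\le n,$$
have the required properties. ∎

**Lemma 5.3.** *If $B$ is full and $X$ is a figure with $\operatorname{vol}X<\operatorname{vol}B$, then $X\lesssim B$.*

*Proof.* We prove the following statement by induction on $j=\dim Z$, and then take $Z=\overline X$. All neighbourhoods are understood to be figures.

> If $Z$ is a compact figure, $B$ is full, and $\operatorname{vol}Z<\operatorname{vol}B$, then some neighbourhood $W$ of $Z$ satisfies $W\lesssim B$.

The statement is trivial for empty $Z$.

*The case $j=0$.* By Lemma 5.2 we may assume $Z=\{p\}$. By transitivity we may assume that, near $p$, the figure $B$ contains the translate by $p$ of a nonempty open cone $C$.

Cover $\mathbb R^d$ by finitely many pointed closed rational cones $C_i$, so narrow that $C\not\subset C_i\cup-C_i$. Choose pairwise non-parallel integer vectors $v_i\in C\setminus(C_i\cup-C_i)$. By separation, there are integer linear forms $\ell_i$ with $\ell_i(v_i)=0$ and $\ell_i>0$ on $C_i\setminus\{0\}$.

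If $n$ is a multiple of the denominator of $p$, then the shear $x\mapsto x+n\ell_i(x-p)v_i$ lies in $G$ and fixes $p$. As $n\to\infty$, its linear part squeezes $C_i\setminus\{0\}$ into an arbitrarily narrow cone around $v_i$. For large $n$ these images are disjoint and lie in $C$. After making the cones $C_i\setminus\{0\}$ disjoint, we obtain an embedding of a small punctured neighbourhood of $p$ into $B$.

*The case $j\ge1$.* By Lemma 5.2, choose a full $E\subset B$ with $\operatorname{vol}Z<\operatorname{vol}(B\setminus E)$. Fix a rational $\eta>1$ with $\eta^d\operatorname{vol}Z<\operatorname{vol}(B\setminus E)$. For small rational $\delta$, the number of closed cubes of the $\delta$-grid that meet $Z$ is less than the number of open cubes of the $\eta\delta$-grid contained in $B\setminus E$.

Cut $Z$ along the $\delta$-grid into compact pieces. Give each piece its own larger open cube and, by Lemma 5.2, its own full part of $E$. It now suffices to prove the following: if $Z$ is a compact figure of dimension at most $j$, an open figure $U$ contains the translate of $Z$ by a vector $v$, and $E$ is full, then some neighbourhood of $Z$ is $\lesssim U+E$.

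The admissible vectors $v$ form a nonempty open set. The nonzero linear forms whose kernels meet this set form a nonempty open cone. So we can choose an admissible $v$ and a primitive integer form that vanishes on $v$ and is nonconstant on each positive-dimensional simplex of a triangulation of $Z$. Change lattice coordinates so that this form is $x_d$.

Use the maximum norm, and choose $\epsilon>0$ so that $U$ contains the $2\epsilon$-neighbourhood of the translate of $Z$ by $v$. Let $D\subset\mathbb R$ be the closed discrete set of rationals with denominator at most $1/\epsilon$. The compact figure $Z\cap\{x_d\in D\}$ has dimension less than $j$. By induction it has an open neighbourhood $W\lesssim E$. Choose a compact neighbourhood $Y$ of $Z\setminus W$ that lies within distance $\epsilon$ of $Z$ and satisfies $x_d(Y)\cap D=\emptyset$.

For $y\notin D$, every real number is at distance less than $\epsilon$ from $\mathbb Z+\mathbb Zy$. So there are $a,b\in\mathbb Z^{d-1}\times\{0\}$ with $\|ya+b-v\|<\epsilon$, and this inequality persists near $y$. By compactness, $x_d(Y)$ is covered by finitely many disjoint rational intervals, on each of which a single pair $(a,b)$ works.

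On the corresponding slab of $Y$, apply the map $x\mapsto x+x_da+b$, which lies in $G$. The combined map translates each level set of $x_d$ within its own hyperplane, so it is injective. Its image lies in $U$. Thus the neighbourhood $Y\cup W$ of $Z$ satisfies $Y\cup W\lesssim U+E$. ∎

*Proof of Proposition 5.1.* We have $P+C\sim Q+C$ for some figure $C$, so $P$ and $Q$ have the same volume $V>0$. We first show that $P+C\approx Q+C$ implies $P\approx Q$. Adding a figure preserves fullness, so we may cut $C$ into small parts and cancel them one at a time. Thus assume $\operatorname{vol}C<V/2$.

Choose a full figure $E$ with $\operatorname{vol}E<V/2$. By Lemma 5.3, $P\approx P'+E$ and $Q\approx Q'+E$ for some figures $P',Q'$. With $H=E+C$ we have $P'+H\approx Q'+H$. Sort the pieces of this equidecomposition by the summand they come from and the summand they go to. This gives figures $X_{ij}$ with
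$$P'\approx X_{11}+X_{12},\qquad Q'\approx X_{11}+X_{21},\qquad H\approx X_{21}+X_{22}\approx X_{12}+X_{22}.$$
The figure $X_{11}+E$ is full, and
$$\operatorname{vol}X_{22}=\operatorname{vol}H-\operatorname{vol}X_{12}<V-\operatorname{vol}X_{12}=\operatorname{vol}(X_{11}+E).$$
By Lemma 5.3, $X_{11}+E\approx S+X_{22}$ for some figure $S$. Hence
$$P\approx S+X_{22}+X_{12}\approx S+X_{22}+X_{21}\approx Q .$$

Finally, $[P]=[Q]$ implies that $P$ and $Q$ have equally many points of each denominator. The same is then true of the two finite sets deleted in $P\approx Q$. By transitivity these sets can be matched point by point, so $P\sim Q$. ∎

## 6. Proof of Theorem A

By §2 we may assume that $P$ is of kind 2. Proposition 4.1 provides the integers $h_i$ and at least $d+1$ lattice points in $P$. Let $Q$ be the disjoint union of $h_i$ copies of $\Delta^{(i)}$ for $0\le i\le d$. Since $L_{\Delta^{(i)}}(t)=\binom{t+d-i}{d}$, we have $L_P=L_Q$.

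If $d=0$, then $P$ is a lattice point. If $d=1$ and $P=[a,b]$, then $L_P(t)=(b-a)t+1$. Taking $t=1$ gives $\lfloor b\rfloor-\lceil a\rceil=b-a$, so $a$ and $b$ are integers. In both cases all assertions follow.

Let $d\ge2$. By Corollary 3.2, $P$ is virtually integral, and $Q$ is virtually integral by inclusion–exclusion. So $[P]=[Q]$ by Lemma 2.1.

Both $P$ and $Q$ contain a $d$-dimensional polytope with two lattice points. Such a polytope contains a segment $[p,p+v]$ with $p$ integral and $v$ primitive, and $p+v/q$ has denominator $q$. Hence $P$ and $Q$ are full, and Proposition 5.1 gives $P\sim Q$.

The same argument applies when $Q$ is replaced by a lattice polytope, or a polytope of kind 1 or 2, with the same Ehrhart function. ∎

## 7. Proof of Theorem B

Write $p_0=(0,-1/11)$, $v=(30,-9)$ and $v'=(-36,22)$ for the vertices of $T$. Introduce the coordinates $w=(x,11y+1)$. In these coordinates $p_0$ is the origin, and the original lattice is $\{w\in\mathbb Z^2:w_2\equiv1\pmod{11}\}$. The other two vertices are $2r_0$ and $9r_5$, where
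$$r_0,\dots,r_5=(15,-49),\ (4,-13),\ (1,-3),\ (0,1),\ (-1,7),\ (-4,27).$$
We have $\det(r_j,r_{j+1})=1$, and $\det(r_0,r_j)>0$ for $j\ge1$. So these vectors divide the tangent cone of $T$ at $p_0$ into five unimodular cones. Their second coordinates modulo $11$ are
$$b_0,\dots,b_5=6,\ 9,\ 8,\ 1,\ 7,\ 5.$$
These satisfy
$$b_{j+1}\equiv7b_j,\qquad b_j\equiv-3b_{j+1},\qquad b_5\equiv-b_0\pmod{11}. \tag{3}$$

### 7.1. The Ehrhart function

The Ehrhart series of $T$ is $H(z)/\big((1-z)^2(1-z^{11})\big)$. Here $H(z)=\sum z^t$, summed over the lattice points $(x,y,t)$ of the half-open parallelepiped spanned by $(0,-1,11)$, $(30,-9,1)$ and $(-36,22,1)$.

The map $(x,y,t)\mapsto(x,11y+t)$ sends $\mathbb Z^3$ onto $\mathbb Z^2$, with kernel $\mathbb Z(0,-1,11)$. It therefore matches these lattice points with the integer points $w$ of the half-open parallelogram spanned by $2r_0$ and $9r_5$, and $t\equiv w_2\pmod{11}$.

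Let $\zeta=e^{2\pi in/11}\ne1$. By the previous paragraph, $H(\zeta)/(1-\zeta)^2$ is the value at $(1,\zeta)$ of the rational generating function of $\mathbb Z^2\cap\operatorname{cone}(r_0,r_5)$. The unimodular subdivision gives
$$\frac{H(\zeta)}{(1-\zeta)^2}=\sum_{j=0}^4\frac1{(1-\zeta^{b_j})(1-\zeta^{b_{j+1}})}-\sum_{j=1}^4\frac1{1-\zeta^{b_j}}.$$
Put $c_j=\cot(\pi nb_j/11)$, so that $1/(1-\zeta^{b_j})=(1+ic_j)/2$. Since $c_5=-c_0$, the right side equals
$$-\frac14\Big(3+\sum_{j=0}^4c_jc_{j+1}\Big).$$

The residues $\pm b_1,\dots,\pm b_5$ are all ten nonzero residues. By (3) and the cotangent formula for the Dedekind sum $s(3,11)=3/22$ (see [BR, Chapter 8]),
$$\sum_{j=0}^4c_jc_{j+1}=-\frac12\sum_{a=1}^{10}\cot\frac{\pi a}{11}\cot\frac{3\pi a}{11}=-22\,s(3,11)=-3.$$
So $H(\zeta)=0$. The Ehrhart series has no pole other than $1$, and hence the quasi-polynomial $L_T$ is a polynomial.

The lattice triangle $11T$ has area $171\cdot11^2$ and $2+11+9=22$ boundary lattice points. Pick's theorem now gives $L_T(t)=171t^2+t+1$.

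### 7.2. A Dehn invariant

We construct an additive $G$-invariant function on all real triangles. It comes from a Manin symbol of level $11$ (see [Ma]), but no theory of modular forms is needed.

**The symbol.** Define $f:\mathbb F_{11}\to\mathbb Z$ by $f(3)=f(4)=1$, $f(7)=f(8)=-1$, and $f=0$ elsewhere. Put $\phi(b,c)=f(c/b)$ for $b\ne0$, and $\phi(0,c)=0$. Then
$$\phi(b,c)=\phi(c,b)=-\phi(-b,c),\qquad \phi(b,c)=\phi(b,b+c)+\phi(b+c,c). \tag{4}$$
The first identities say that $f(1/r)=f(r)=-f(-r)$. The last is trivial when $bc=0$. Otherwise it says that $f(r)=f(1+r)+f(1+1/r)$. For $(r,1/r)=(1,1),(2,6),(3,4),(5,9),(7,8),(10,10)$, this reads
$$0=0+0,\quad0=1-1,\quad1=1+0,\quad0=0+0,\quad-1=-1+0,\quad0=0+0 .$$

**A function around $p_0$.** Work in the coordinates $w$. For a basis $w,w'$ of $\mathbb Z^2$, put
$$\delta(w,w')=\det(w,w')\,\phi(w_2,w'_2).$$
By (4), $\delta$ is antisymmetric, is unchanged when either vector is negated, and satisfies $\delta(w,w')=\delta(w,w+w')+\delta(w+w',w')$. So $\delta$ is a $1$-cocycle on the Farey triangulation, whose vertices are the rational lines through the origin. That complex is connected and simply connected. Hence there is an integer-valued function $M$ on these lines, unique up to an additive constant, with
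$$M(w')-M(w)=\delta(w,w')$$
for every basis. Regard $M$ as a function on the nonzero points of these lines.

The stabilizer $\Gamma\subset G$ of $p_0$ acts linearly in the coordinates $w$ and preserves the set $\{w\in\mathbb Z^2:w_2\equiv1\}$. This set generates $\mathbb Z^2$. So $\Gamma$ acts through $\mathrm{GL}_2(\mathbb Z)$ and preserves $w_2$ modulo $11$. By the uniqueness of $M$, there are integers $c(\gamma)$ with
$$M(\gamma w)=\det(\gamma)M(w)+c(\gamma)\qquad(\gamma\in\Gamma). \tag{5}$$
It follows that $c(\gamma\gamma')=\det(\gamma)c(\gamma')+c(\gamma)$.

The group $\Gamma$ acts freely on the vectors of irrational slope, because an integer matrix that kills such a vector is zero. Set $M=0$ on one vector in each of these orbits, and extend by (5). Now $M$ is defined, and (5) holds, at every point other than $p_0$.

**Transport to other points.** Return to the original coordinates, and let $\mathcal P$ be the set of points of denominator $11$. For each $p\in\mathcal P$ choose $\gamma_p\in G$ with $\gamma_pp_0=p$, taking $\gamma_{p_0}$ to be the identity. Define
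$$M_p(x)=\det(\gamma_p)M(\gamma_p^{-1}x)\quad(x\ne p),\qquad M_p(p)=0.$$
Apply (5) to $\gamma_{\gamma p}^{-1}\gamma\gamma_p\in\Gamma$. This gives integers $c(\gamma,p)$, for all $\gamma\in G$ and $p\in\mathcal P$, with
$$M_{\gamma p}(\gamma x)=\det(\gamma)M_p(x)+c(\gamma,p)\qquad(x\ne p). \tag{6}$$

**The invariant.** For distinct $x,y\in\mathbb R^2$ put
$$\psi(x,y)=\sum_{p\in\mathcal P\cap\operatorname{aff}\{x,y\}}\big(M_p(y)-M_p(x)\big).$$
Only finitely many terms are nonzero. A line of irrational slope contains at most one rational point. On a line of rational (or infinite) slope through $p$, the function $M_p$ is constant away from $p$, so only $p\in\{x,y\}$ can contribute.

The function $\psi$ is antisymmetric and additive under subdivision of a segment. For a triangle $\Delta$ with vertices $x,y,z$ in counterclockwise order, define
$$D(\Delta)=\psi(x,y)+\psi(y,z)+\psi(z,x).$$

**Lemma 7.1.**

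1. *If two finite families of triangles have the same sum of indicator functions almost everywhere, then they have the same sum of values of $D$.*
2. *$D(\gamma\Delta)=D(\Delta)$ for all $\gamma\in G$.*
3. *$D$ vanishes on lattice triangles, and $D(T)=5$.*

*Proof.* (1) Subdivide all edges at all vertices and crossings. In either family, the net multiplicity of a resulting oriented segment is the jump of the sum of indicator functions across it. So the two sums of values of $\psi$ agree.

(2) Set $c(\gamma,x)=0$ for $x\notin\mathcal P$. By (6),
$$\psi(\gamma x,\gamma y)=\det(\gamma)\psi(x,y)+c(\gamma,x)-c(\gamma,y).$$
The last two terms cancel around a triangle. When $\det\gamma=-1$, the sign is cancelled by the reversal of orientation.

(3) For a rational triangle, only vertices in $\mathcal P$ contribute, and a lattice triangle has none. The vertices $p_0,v,v'$ of $T$ are in counterclockwise order. By (3),
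$$D(T)=M_{p_0}(v)-M_{p_0}(v')=M(r_0)-M(r_5)=-\sum_{j=0}^4\delta(r_j,r_{j+1})=-5f(7)=5.\qquad∎$$

Suppose now that $T=\bigsqcup T_i$ for finitely many relatively open real simplices $T_i$, and that $\bigsqcup\gamma_iT_i$, with $\gamma_i\in G$, is a disjoint union of relatively open lattice simplices. Summing over the two-dimensional pieces and using Lemma 7.1 gives
$$5=D(T)=\sum D(T_i)=\sum D(\gamma_iT_i)=0,$$
a contradiction. This proves Theorem B. ∎
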